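\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\title{The Optimal Ratio of Fractional Online Stochastic Matching\\ with Independent Batches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Wu, and Wu (STOC 2022) introduced online stochastic matching with independent, non-identical arrivals. They showed that a simple fractional algorithm, the independent estimator, is $0.718$-competitive, and that no algorithm beats $3/4$.

We close this gap when each arrival is a batch of vertices or, as a special case, a divisible vertex of arbitrary size. The optimal ratio is exactly
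\[
1-e^{-\gamma}/2=0.71927\ldots,
\]
where $\gamma$ is Euler's constant. The same constant is optimal for fractional AdWords, for edge weights with free disposal, and for integral matching as the capacities grow. More generally, for every concave return function, the independent estimator attains the best competitive ratio of any online algorithm.

For arrivals that are single unit vertices we do not determine the optimal ratio, but we show that it is not $3/4$. No fractional algorithm beats $323/432<0.7477$, and no integral algorithm reaches $3/4$ even under Poisson arrivals.
\end{abstract}

\section{Introduction}

In online bipartite matching, one side of a graph is given in advance, and the vertices of the other side must be assigned as they arrive. Against an adversary the optimal competitive ratio is $1-1/e$, with or without vertex weights~\cite{KVV,AGKM}. Feldman et al.~\cite{FMMM} asked how much is gained when the arrivals are i.i.d.\ draws from a known distribution. After a long line of work~\cite{MOS,JL,HS,HSY}, this question has been settled: D\"utting, Feldman, and Molina~\cite{DFM} achieve $1-e^{1-e}\approx0.8206$ asymptotically, matching the upper bound of Chierichetti et al.~\cite{CGPV}.

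Traffic is rarely stationary. Tang, Wu, and Wu~\cite{TWW} therefore allowed every arrival to have its own distribution. Their \emph{independent estimator} assigns an arrival as the offline optimum would on average, given only that arrival's type. They evaluated its fractional ratio numerically as $0.718$ and proved an upper bound of $3/4$. For integral algorithms, Chen, Huang, and Sun~\cite{CHS} later reached $0.69$.

The independent estimator never looks at its own past decisions. It keeps sending mass to vertices that are already full, and it ignores the arrival order. It is known to be best within a family of resampling estimators~\cite{TWW}, but one would expect an algorithm that watches the current loads to do better. How much better?

\subsection{Our Results}

\paragraph{The Optimal Ratio for Independent Batches.}
We let each arrival be a \emph{batch}: a set of online vertices that is drawn and revealed as a whole, such as one day of traffic. Different batches are independent. This is the stochastic form of the multi-stage model of Feng and Niazadeh~\cite{FN}. In this model, watching the loads does not improve the ratio at all. We prove that the optimal fractional ratio is
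\[
\Gamma=1-e^{-\gamma}/2=0.71927\ldots,
\]
and that the independent estimator attains it (Theorem~\ref{thm:constant}). The hardness holds for unweighted graphs, with a known arrival order, and when all vertices of a batch have the same neighborhood. The guarantee holds with vertex weights, AdWords bids, and edge weights with free disposal. It also carries over to integral algorithms when capacities are large (Corollary~\ref{cor:integral}).

\paragraph{One Algorithm Is Optimal for Every Concave Objective.}
Suppose that an offline vertex with load $y$ earns $f(y)$, for a concave function $f$. We give a formula for the optimal competitive ratio for each $f$, and show that the independent estimator always attains it (Theorem~\ref{thm:universal}).

\paragraph{Single Unit Vertices.}
Our tight hardness instance needs large batches. For the original model of~\cite{TWW}, in which every arrival is one unit vertex, the optimal ratio remains open. We improve both fractional bounds, to the interval $[\Gamma,\,323/432]$. In particular $3/4$ is not attainable (Theorem~\ref{thm:unit}). One might still hope for $3/4$ when every arrival is non-empty with small probability. We rule this out for integral algorithms (Theorem~\ref{thm:poisson}).

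\begin{table}[h]
\centering\small
\begin{tabular}{llcccc}
\toprule
&&\multicolumn{2}{c}{Previous results}&\multicolumn{2}{c}{This paper}\\
Arrivals&Algorithm&Guarantee&Hardness&Guarantee&Hardness\\
\midrule
Batches&Fractional&$1-1/e$&$3/4$~\cite{TWW}&$\Gamma$&$\Gamma$\\
Batches&Integral, capacities $\ge b$&$1-1/e$&$3/4$~\cite{TWW}&$\Gamma-O(1/\sqrt b)$&$\Gamma$\\
Single vertices&Fractional&$0.718$~\cite{TWW}&$3/4$~\cite{TWW}&$\Gamma$&$323/432$\\
Poisson&Integral&$0.69$~\cite{CHS}&--&--&$<3/4$\\
\bottomrule
\end{tabular}
\caption{Vertex-weighted matching with independent, non-identical arrivals. The entries $1-1/e$ come from the adversarial model. All our hardness instances are unweighted.}
\end{table}

\subsection{Our Techniques}

\paragraph{A Tree on Which Adaptivity Is Useless.}
Tang, Wu, and Wu identified the worst case for a \emph{single} offline vertex: many unlikely arrivals, of which the optimum uses the last one that occurs. This is not yet a hard instance. In a graph the other neighbors of an arrival may have different loads, and an algorithm can exploit the differences. We realize the single-vertex worst case at all leaves of a tree simultaneously. The neighbors of a batch form a subtree, and the batches arrive from the root downward. So all neighbors of a batch have seen the same past, and they face statistically identical futures. An even split is then optimal by concavity. The offline optimum loses nothing, because the \emph{number} of leaves of a subtree that later batches leave free is deterministic, although their positions are random.

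\paragraph{Domination by a Poisson Sum.}
The analysis in~\cite{TWW} passes through the extreme points of a polytope, a vertex-splitting operation, and a simulation. We replace these steps by two short comparisons in the convex order. They show that the load of any vertex is dominated by an explicit Poisson sum, which is also the load produced by the tree. For matching, this sum has the Dickman distribution, which accounts for Euler's constant.

\subsection{Paper Organization}
Section~\ref{sec:prelim} defines the model and the algorithm. Section~\ref{sec:warm} is a warm-up that breaks $3/4$ with single unit vertices. Section~\ref{sec:main} proves the tight results for batches. Section~\ref{sec:poisson} treats Poisson arrivals.

\subsection{Related Work}
The closest work is~\cite{TWW}. The algorithm and the extremal single-vertex family are theirs, and their analysis of one offline vertex does not depend on arrivals having unit size. Our contributions are the hardness instances, the closed form with an analytic proof, and optimality among all online algorithms for every concave objective. The inequality~\eqref{eq:natural} that we use to constrain the optimum generalizes constraints from~\cite{GKS,HS,TWW}.

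With $K$ adversarial batches the optimal fractional ratio is $1-(1-1/K)^K$~\cite{FN}, which tends to $1-1/e$; see~\cite{FNS} for two stages. Our result shows that independence between batches raises this limit to exactly $\Gamma$. Concave returns under adversarial arrivals were studied by Devanur and Jain~\cite{DJ}, and free disposal was introduced in~\cite{FKMMP}. When independent arrivals are small compared with the capacities, the ratio tends to $1$~\cite{DJSW}. In our model the vertices may be small while the batches are not.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Online Stochastic Matching with Batches.}
There is a finite set $L$ of offline vertices, and there are $n$ arrivals. Arrival $j$ has a type $t_j$, drawn independently from a known, finitely supported distribution. A type is a finite set of divisible online vertices, each with a size and a neighborhood in $L$. After seeing $t_j$, the algorithm irrevocably divides each online vertex among its neighbors, and may discard a part. Let $P(t_j)\subset\R_+^L$ be the set of load vectors that can be produced in this way. If the algorithm chooses $x_j\in P(t_j)$, then vertex $u$ has final load $y_u=\sum_jx_{j,u}$, and
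\[
\alg=\sum_{u\in L}f_u(y_u).
\]
Each $f_u$ is a \emph{return function}: it is continuous, concave, nondecreasing and not identically zero, with $f_u(0)=0$. \emph{Vertex-weighted matching} is the case $f_u(y)=w_u\min(y,c_u)$. The model of~\cite{TWW} has $c_u=1$ and one online vertex of size one per arrival.

The optimum $\opt$ sees all types before choosing. An algorithm is $\alpha$-competitive if $\E[\alg]\ge\alpha\,\E[\opt]$ on every instance.

Our guarantees use only that each $P(t)$ is a nonempty compact convex subset of $\R_+^L$. They therefore cover AdWords, where assignments are scaled by bids. They also cover edge weights with free disposal. For this, let $0=\theta_0<\theta_1<\cdots$ be the edge weights. Replace $u$ by copies $(u,i)$, where $(u,i)$ has capacity $c_u$ and weight $\theta_i-\theta_{i-1}$, and receives all the mass sent to $u$ along edges of weight at least $\theta_i$.

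\subsection{The Independent Estimator}
Fix an optimal offline solution $(x_1^*,\ldots,x_n^*)$ for each realization of the types. The independent estimator~\cite{TWW} plays
\[
x_j=\E[x_j^*\mid t_j].
\]
This vector lies in $P(t_j)$ by convexity. It depends neither on the arrival order nor on earlier types.

\subsection{Convex Order and Poisson Sums}
For nonnegative integrable random variables, write $X\preceq Y$ if
\[
\E[X]=\E[Y]\qquad\text{and}\qquad\E(X-\lambda)^+\le\E(Y-\lambda)^+\quad\text{for all }\lambda\ge0.
\]
This is the convex order. It is preserved under sums of independent variables, and it implies $\E f(X)\ge\E f(Y)$ for every return function $f$~\cite{SS}.

A \emph{profile} is a bounded nonincreasing function $z:[0,\infty)\to[0,\infty)$. Let $\xi$ be an exponential variable of mean one. Every bounded nonnegative random variable has the law of $z(\xi)$ for some profile $z$. Let $\Pi$ be a unit-rate Poisson process on $[0,\infty)$, and define
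\[
Y_z=\sum_{s\in\Pi}z(s)e^{-s}.
\]
Then $\E[Y_z]=\int_0^\infty z(s)e^{-s}\,ds=\E[z(\xi)]$.

For $z\equiv1$, the variable $Y_z$ is the sum of the points of a Poisson process with intensity $d\rho/\rho$ on $(0,1]$. We call it $D_0$. It has the Dickman distribution, whose density equals $e^{-\gamma}$ on $(0,1]$~\cite{ABT}. Hence
\begin{equation}\label{eq:dickman}
\E(1-D_0)^+=e^{-\gamma}/2\qquad\text{and}\qquad\E\min(D_0,1)=\Gamma .
\end{equation}

\section{Warm up: Breaking $3/4$ with Single Unit Vertices}\label{sec:warm}

The $3/4$ example of~\cite{TWW} ends with an arrival adjacent to one random member of a pair of offline vertices. To earlier arrivals, such a pair offers one unit of capacity in the optimum and two units in the algorithm, at a cost of one half per unit. We force the algorithm to overflow even these two units.

\begin{theorem}\label{thm:unit}
No fractional algorithm is better than $323/432$-competitive for unweighted matching in which each arrival is a single unit vertex.
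\end{theorem}

\begin{proof}
There are $12$ offline vertices of capacity one. They form six pairs, and the pairs form two blocks of three. The online vertices arrive in the following order, with all choices uniform and independent.
\begin{itemize}
\item $v_1,v_2$ are adjacent to the whole first block, and $v_3,v_4$ to the whole second block.
\item $v_5$ chooses one pair in each block, and is adjacent to these four vertices.
\item $v_6$ chooses one of the six pairs, and is adjacent to its two vertices.
\item Each of $v_7,\ldots,v_{12}$ belongs to a different pair, and is adjacent to one random vertex of it.
\end{itemize}

There is always a perfect matching. Match $v_7,\ldots,v_{12}$, which leaves one free vertex in each pair. Match $v_6$ in its pair, and match $v_5$ in the other block. Each block then has two free vertices left for $v_1,\ldots,v_4$. So $\opt=12$.

Now fix an algorithm. Since loads may exceed capacities, we may assume that it assigns $v_1,\ldots,v_6$ completely. Let $m=\sum_u\min(y_u,1)$ just after $v_6$. Each offline vertex receives a further neighbor with probability $1/2$, so
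\[
\E[\alg]\le\E\Big[m+\frac{12-m}{2}\Big]=6+\frac{\E[m]}2 .
\]
After $v_4$, the average load of a pair is $2/3$ in each block. So after $v_5$, the loads $\ell,\ell'$ of the two pairs it chose satisfy $\E[\ell+\ell']=7/3$. With probability $1/6$ each, $v_6$ adds one unit to one of these two pairs. The mass above that pair's capacity of two is then at least $\ell-1$, or $\ell'-1$ respectively. Therefore
\[
\E[m]\le6-\frac16\Big(\frac73-2\Big)=6-\frac1{18},
\]
and $\E[\alg]\le9-1/36=\frac{323}{432}\cdot12$.
\end{proof}

\section{Independent Batches}\label{sec:main}

For a return function $f$, define
\[
\Gamma_f=\inf_z\frac{\E f(Y_z)}{\E f(z(\xi))},
\]
where the infimum is over profiles with $\E[z(\xi)]>0$.

\begin{theorem}\label{thm:universal}
The independent estimator is $\min_u\Gamma_{f_u}$-competitive. Conversely, for every return function $f$, no online algorithm is better than $\Gamma_f$-competitive on instances with $f_u=f$ for all $u$. This holds even if the arrival order is known and each arrival is a single divisible vertex.
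\end{theorem}

\begin{theorem}\label{thm:constant}
The independent estimator is $\Gamma$-competitive for all return functions. For unweighted matching, no online algorithm is better than $\Gamma$-competitive, even if all sizes are integers.
\end{theorem}

\subsection{Proof Sketch}
Both theorems rest on one correspondence. If the optimum gives a vertex a load distributed as $z(\xi)$, then the online load to compare with is $Y_z$. Section~\ref{sec:hard} builds, for every profile $z$, instances in which no algorithm does better than $Y_z$ in the limit. Section~\ref{sec:dom} shows that the independent estimator never does worse than $Y_z$. Section~\ref{sec:eval} evaluates the worst profile for $f(y)=\min(y,1)$, and Section~\ref{sec:finish} puts the pieces together.

\subsection{Hardness Result}\label{sec:hard}

\paragraph{The Instance.}
Fix a profile $z$ and an integer $k\ge2$. Put
\[
h=k^2,\qquad q=1-1/k,\qquad z_\ell=z\big((\ell-1)/k\big).
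\]
The offline vertices are the $k^h$ leaves of a complete $k$-ary tree of height $h$, with the leaves at height $0$. There is one online vertex for each internal node. The online vertex of a node at height $\ell$ has size $z_\ell(k-1)^{\ell-1}$. It \emph{chooses} a uniformly random child of that node, independently of everything else, and is adjacent to all leaves below that child. The online vertices arrive in order of decreasing height.

Fix a leaf. Let $B_\ell$ indicate that it is adjacent to the online vertex of its ancestor at height $\ell$. The variables $B_1,\ldots,B_h$ are independent, and each equals one with probability $1/k$.

\begin{lemma}\label{lem:tree-opt}
$\E[\opt]\ge k^h\sum_{\ell=1}^h\frac1k\,q^{\ell-1}f(z_\ell)$.
\end{lemma}

\begin{proof}
Consider a node at height $\ell$. Call a leaf below it \emph{free} if that leaf is adjacent to no online vertex of height at most $\ell$. We claim that there are always exactly $(k-1)^\ell$ free leaves. This is clear for $\ell=0$. For $\ell\ge1$, the chosen child contributes no free leaves, and each of the other $k-1$ children contributes $(k-1)^{\ell-1}$.

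Let each online vertex of height $\ell$ send $z_\ell$ to each free leaf of its chosen child. There are $(k-1)^{\ell-1}$ such leaves, so this is feasible. A leaf now has load $z_\ell$, where $\ell$ is the least index with $B_\ell=1$, if there is one. That index equals $\ell$ with probability $q^{\ell-1}/k$.
\end{proof}

\begin{lemma}\label{lem:tree-alg}
Every online algorithm satisfies $\E[\alg]\le k^h\,\E f\big(\sum_{\ell=1}^hz_\ell q^{\ell-1}B_\ell\big)$.
\end{lemma}

\begin{proof}
Let $\varphi_\ell(a)=\E f\big(a+\sum_{i\le\ell}z_iq^{i-1}B_i\big)$. These functions are concave and nondecreasing. They satisfy $\varphi_0=f$ and
\begin{equation}\label{eq:rec}
\varphi_\ell(a)=q\,\varphi_{\ell-1}(a)+\tfrac1k\,\varphi_{\ell-1}(a+z_\ell q^{\ell-1}).
\end{equation}
Consider the moment when all online vertices of height greater than $\ell$ have been assigned, and no others have arrived. Let $a_v$ be the average load of the leaves below node $v$ at that moment, and set
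\[
\Phi_\ell=k^\ell\sum_{v\text{ at height }\ell}\varphi_\ell(a_v).
\]
Then $\Phi_h=k^h\varphi_h(0)$ and $\Phi_0=\alg$.

Condition on the history up to this moment, with $\ell\ge1$. A node $c$ at height $\ell-1$ is chosen with probability $1/k$. If it is chosen, the online vertices of height $\ell$ raise its average load by at most
\[
\frac{z_\ell(k-1)^{\ell-1}}{k^{\ell-1}}=z_\ell q^{\ell-1},
\]
whatever the algorithm does. If it is not chosen, they do not change its average load. By~\eqref{eq:rec}, the conditional expectation of $\Phi_{\ell-1}$ is at most
\[
k^{\ell-1}\sum_{c\text{ at height }\ell-1}\varphi_\ell(a_c).
\]
Each $a_v$ is the mean of $a_c$ over the $k$ children of $v$. By concavity, this sum is at most $\Phi_\ell$. Hence $\E[\Phi_0]\le\Phi_h$.
\end{proof}

\begin{lemma}\label{lem:hard}
For every profile $z$ with $\E[z(\xi)]>0$, no algorithm has a competitive ratio above $\E f(Y_z)/\E f(z(\xi))$ on this family of instances.
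\end{lemma}

\begin{proof}
Let $k\to\infty$. For $s\ge0$ and $\ell=\lceil ks\rceil$, we have $q^{\ell-1}\to e^{-s}$. Also $z_\ell\to z(s)$ for almost every $s$, since $z$ is monotone. By dominated convergence, the sum in Lemma~\ref{lem:tree-opt} tends to $\int_0^\infty e^{-s}f(z(s))\,ds=\E f(z(\xi))$.

Let $W_k=\sum_\ell z_\ell q^{\ell-1}B_\ell$. For $\theta\ge0$,
\[
\E e^{-\theta W_k}=\prod_{\ell=1}^h\Big(1-\frac{1-e^{-\theta z_\ell q^{\ell-1}}}{k}\Big)
\longrightarrow\exp\Big(-\int_0^\infty\big(1-e^{-\theta z(s)e^{-s}}\big)\,ds\Big)=\E e^{-\theta Y_z}.
\]
So $W_k$ converges to $Y_z$ in distribution. The second moments of $W_k$ are bounded, and $f$ is continuous with at most linear growth. Hence $\E f(W_k)\to\E f(Y_z)$, and the claim follows from Lemmas~\ref{lem:tree-opt} and~\ref{lem:tree-alg}.
\end{proof}

\subsection{Domination by a Poisson Sum}\label{sec:dom}

The following lemma is the main step on the algorithmic side.

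\begin{lemma}\label{lem:dom}
Let $t_1,\ldots,t_n$ be independent. Let $Z_1,\ldots,Z_n$ be bounded nonnegative functions of $(t_1,\ldots,t_n)$, and let $z$ be a profile with $\sum_jZ_j\preceq z(\xi)$. Then
\[
\sum_{j=1}^n\E[Z_j\mid t_j]\ \preceq\ Y_z .
\]
\end{lemma}

We first replace each term by a Poisson sum, and then compare Poisson sums with each other.

\begin{lemma}\label{lem:poissonize}
For every profile $x$, we have $x(\xi)\preceq Y_x$.
\end{lemma}

\begin{proof}
The means agree. Given $\lambda\ge0$, choose $a\in[0,\infty]$ so that $x>\lambda$ on $[0,a)$ and $x\le\lambda$ on $(a,\infty)$. Let $A$ be the event that $\Pi$ has a point in $[0,a)$. Then $\Pr[A]=1-e^{-a}$. The points in $[0,a)$ contribute to $Y_x$ only on $A$, so $\E[Y_x\ind_A]\ge\int_0^ax(s)e^{-s}\,ds$. Therefore
\[
\E(Y_x-\lambda)^+\ge\E[(Y_x-\lambda)\ind_A]\ge\int_0^a(x(s)-\lambda)e^{-s}\,ds=\E(x(\xi)-\lambda)^+.\qedhere
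\]
\end{proof}

Let $\nu$ be a measure on a bounded interval $(0,M]$ with $\int\rho\,d\nu<\infty$. Write $S(\nu)$ for the sum of the points of a Poisson process with intensity $\nu$.

\begin{lemma}\label{lem:compare}
Suppose that $\int(\rho-\lambda)^+d\nu\le\int(\rho-\lambda)^+d\nu'$ for all $\lambda\ge0$, with equality at $\lambda=0$. Then $S(\nu)\preceq S(\nu')$.
\end{lemma}

\begin{proof}
The means agree. Let $S_\tau=S((1-\tau)\nu+\tau\nu')$, and fix $\theta\ge0$. We use the perturbation formula for Poisson processes~\cite{LP}. It says that for a Lipschitz function $g$,
\[
\frac{d}{d\tau}\E g(S_\tau)=\int\E[g(S_\tau+\rho)-g(S_\tau)]\,d(\nu'-\nu)(\rho).
\]
(For infinite measures, first delete the points below $\varepsilon$, and let $\varepsilon\to0$ in the integrated formula. This is valid because the first moments are finite.) For $g(y)=(y-\theta)^+$, the integrand equals $\E\big(\rho-(\theta-S_\tau)^+\big)^+$. This is a mixture of functions $(\rho-\lambda)^+$ with $\lambda\ge0$. So the derivative is nonnegative.
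\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Let $Z=\sum_jZ_j$. Write $\E[Z_j\mid t_j]=x_j(\xi_j)$, where $x_j$ is a profile and $\xi_j$ is exponential with mean one. Here $\xi_j$ is a function of $t_j$ and of fresh independent randomness, which spreads out the atoms. The $\xi_j$ are independent. By Lemma~\ref{lem:poissonize},
\[
\sum_jx_j(\xi_j)\preceq S(\nu),
\]
where $\nu$ is the sum over $j$ of the images of Lebesgue measure under $s\mapsto x_j(s)e^{-s}$, with the value zero discarded. Likewise $Y_z=S(\nu')$, where $\nu'$ is the image under $s\mapsto z(s)e^{-s}$. Both measures have first moment $\E[Z]$. It remains to check the hypothesis of Lemma~\ref{lem:compare} for $\lambda>0$.

Up to its endpoint, the set $\{s:x_j(s)e^{-s}>\lambda\}$ is a bounded interval $[0,a_j)$. Put $a=\sum_ja_j$, and let $A$ be the event that $\xi_j<a_j$ for some $j$. By independence, $\Pr[A]=1-e^{-a}$. We have
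\begin{equation}\label{eq:natural}
\sum_j\int_0^{a_j}x_j(s)e^{-s}\,ds=\sum_j\E\big[Z_j\ind[\xi_j<a_j]\big]\le\E[Z\ind_A].
\end{equation}
Since $Z\preceq z(\xi)$ and $z$ is nonincreasing,
\[
\E[Z\ind_A]\le\E(Z-z(a))^++z(a)\Pr[A]\le\E(z(\xi)-z(a))^++z(a)(1-e^{-a})=\int_0^az(s)e^{-s}\,ds.
\]
Subtracting $\lambda a$ gives
\[
\int(\rho-\lambda)^+d\nu\le\int_0^a\big(z(s)e^{-s}-\lambda\big)\,ds\le\int(\rho-\lambda)^+d\nu'.\qedhere
\]
\end{proof}

\subsection{The Worst-case Profile for Matching}\label{sec:eval}

For $r\in[0,1)$, let $D_r$ be the sum of the points of a Poisson process with intensity $d\rho/\rho$ on $(r,1]$. This is $Y_z$ when $z$ is the indicator of $[0,\ln(1/r))$. In that case $z(\xi)$ is a Bernoulli variable with mean $1-r$.

\begin{lemma}\label{lem:eval}
$\E\min(D_r,1)\ge\Gamma\,(1-r)$ for every $r\in[0,1)$.
\end{lemma}

\begin{proof}
The case $r=0$ is~\eqref{eq:dickman}, so let $r>0$. Put $c=e^{-\gamma}/2=0.28072\ldots$. Let $F$ be the distribution function of $D_r$, and let $I(s)=\E(s-D_r)^+=\int_0^sF$. We must show that
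\begin{equation}\label{eq:goal}
I(1)\le r+(1-r)c.
\end{equation}
The process is empty with probability $r$, so $F=r$ on $[0,r]$. The Mecke identity gives $\E[D_r\,g(D_r)]=\int_r^1\E g(D_r+\rho)\,d\rho$ for bounded measurable $g$. Consequently $F$ is absolutely continuous on $[r,1]$, and almost everywhere on this interval
\begin{equation}\label{eq:delay}
sF'(s)=F(s-r).
\end{equation}

\emph{Case 1: $r\le0.21$.} The variable $D_0$ is the sum of $D_r$ and an independent variable of mean $r$. By Jensen's inequality and~\eqref{eq:dickman}, $I(1-r)\le c$.

Integrating~\eqref{eq:delay} gives $\E\big[D_r\ind[D_r\le1]\big]=I(1-r)$. Hence $F(1)=I(1)+I(1-r)$. Since $F$ is nondecreasing,
\[
I(1)-I(1-r)\le rF(1)=r\big(I(1)+I(1-r)\big).
\]
Thus $I(1)\le c(1+r)/(1-r)$. This implies~\eqref{eq:goal} whenever $1-r\ge2c/(1-c)$, and $2c/(1-c)<0.781$.

\emph{Case 2: $r>0.21$.} Put $\kappa=\ln(3/2)<0.406$. We claim that
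\[
F(s)\le\tfrac23s+\kappa r\qquad\text{for }s\in[r,1].
\]
For $s\le2r$, equation~\eqref{eq:delay} gives $F(s)=r+r\ln(s/r)$. The claimed bound is the tangent to this concave function at $s=3r/2$. For $s>2r$ we use induction over intervals of length $r$. The bound at $s-r$ gives $F(s-r)\le\frac23s$, because $\kappa<2/3$. So $F'(s)\le2/3$ by~\eqref{eq:delay}, and the bound persists.

Integrating the claim,
\[
I(1)\le r^2+\frac{1-r^2}3+\kappa r(1-r)=r+(1-r)\Big(\frac13-\Big(\frac23-\kappa\Big)r\Big).
\]
The last bracket is less than $\frac13-0.26\cdot0.21<0.279<c$. This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Fix a vertex $u$. Let $Z_j=x^*_{j,u}$, and let $z$ be a profile such that $z(\xi)$ has the law of the optimal load $y_u^*=\sum_jZ_j$. By Lemma~\ref{lem:dom}, the load of the independent estimator satisfies $y_u\preceq Y_z$. Hence
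\[
\E f_u(y_u)\ge\E f_u(Y_z)\ge\Gamma_{f_u}\,\E f_u(y_u^*).
\]
Summing over $u$ gives the guarantee. The converse is Lemma~\ref{lem:hard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Fix a vertex $u$ and a number $\theta>0$. Let $Z_j=x^*_{j,u}/\max(\theta,y_u^*)$. Then
\[
\sum_jZ_j=\min(y_u^*,\theta)/\theta\in[0,1].
\]
Write the mean of this variable as $1-r$. We may assume $r<1$. A variable in $[0,1]$ is below the Bernoulli variable with the same mean in the convex order. So Lemma~\ref{lem:dom} gives $\sum_j\E[Z_j\mid t_j]\preceq D_r$. Moreover $y_u/\theta\ge\sum_j\E[Z_j\mid t_j]$. By Lemma~\ref{lem:eval},
\[
\E\min(y_u,\theta)\ge\theta\,\E\min(D_r,1)\ge\Gamma\,\E\min(y_u^*,\theta).
\]
Every return function is a nonnegative mixture of the functions $\min(y,\theta)$ and of the function $y$. Since also $\E[y_u]=\E[y_u^*]$, we get $\E f_u(y_u)\ge\Gamma\,\E f_u(y_u^*)$. Now sum over $u$.

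For the converse, apply Lemma~\ref{lem:hard} with $f(y)=\min(y,1)$ and $z\equiv1$. The sizes $(k-1)^{\ell-1}$ are integers, and the ratio is $\Gamma$ by~\eqref{eq:dickman}.
\end{proof}

\begin{corollary}\label{cor:integral}
Consider integral vertex-weighted matching in which each batch consists of unit vertices and all capacities are integers of size at least $b$. The optimal competitive ratio lies between $\big(1-\frac1{2\sqrt b}\big)\Gamma$ and $\Gamma$.
\end{corollary}

\begin{proof}
For the upper bound, multiply all sizes and capacities in the tree instance by $b$.

For the lower bound, run the independent estimator. Let each unit vertex pick a neighbor independently, using its fractional assignment as the probabilities. Given the types, the number $N$ of vertices that pick $u$ is a sum of independent Bernoulli variables, with mean $y=y_u$. Write $c=c_u$. If $y\le c$, put $d=c-y$. Then
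\[
\E(N-c)^+=\frac{\E|N-c|-d}2\le\frac{\sqrt{y+d^2}-d}2=\frac{y}{2\big(\sqrt{y+d^2}+d\big)}\le\frac y{2\sqrt c}.
\]
The last step follows by squaring, because $\sqrt{y+d^2}+d\ge1/2$ when $c\ge1$. If $y>c$, thin the Bernoulli variables down to total mean $c$. In both cases $\E\min(N,c)\ge\big(1-\frac1{2\sqrt c}\big)\min(y,c)$. Now apply Theorem~\ref{thm:constant}.
\end{proof}

\section{Poisson Arrivals}\label{sec:poisson}

The instances above use arrivals that occur with large probability. In this section each neighborhood arrives according to an independent Poisson process with a known, time-varying rate. This is the limit of the model of~\cite{TWW} as each arrival becomes unlikely to be non-empty.

\begin{theorem}\label{thm:poisson}
There is an unweighted instance with time-varying Poisson arrivals on which every integral online algorithm has ratio strictly below $3/4$.
\end{theorem}

The idea is that Poisson noise clusters the vertices matched by the algorithm more strongly than independent coin flips would. Later arrivals of degree two then fail more often online than offline.

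\begin{proof}
There are $m$ blocks, each of $d$ offline vertices with capacity one. We fix a large $d$ and let $m\to\infty$. Put
\[
\delta=\frac1{40},\qquad p=\frac{3\delta}4-\frac{\delta}{4d}-\frac{2\delta^2}d .
\]
The arrivals come in four phases. All counts are independent Poisson variables with the stated means.
\begin{enumerate}
\item There are $m(d/10-p)$ arrivals adjacent to all offline vertices.
\item In each block, there are $2d/5$ arrivals adjacent to the whole block.
\item In each block, there are $\delta$ arrivals, each adjacent to two vertices of the block drawn uniformly with replacement.
\item For each offline vertex, there are $\ln2$ arrivals adjacent only to that vertex.
\end{enumerate}

\emph{The optimum.} Consider one block. Let $H$ be the set of its vertices that have a neighbor in phase 4. Each vertex lies in $H$ independently with probability $1/2$. Match all of $H$ to phase 4.

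An arrival of phase 3 has a neighbor outside $H$ with probability $3/4-1/(4d)$. Two such arrivals share a neighbor with probability at most $4/d$. Discarding one arrival from each such pair, we can match at least $p$ arrivals of phase 3 outside $H$ in expectation.

The sum of $|H|$ and the numbers of arrivals in phases 2 and 3 has mean $0.9d+\delta$. By Chernoff bounds, its expected excess over $d$ is $e^{-\Omega(d)}$. So phases 2 to 4 can match $0.9d+p-e^{-\Omega(d)}$ vertices of the block in expectation. Phase 1 can be matched to any remaining vertices. By the law of large numbers,
\[
\liminf_{m\to\infty}\frac{\E[\opt]}m\ge d-e^{-\Omega(d)}.
\]

\emph{The algorithm.} Suppose that $k$ vertices of a block are matched after phase 2. Each arrival of phase 3 then succeeds with probability at most $1-k^2/d^2$. So the expected number of matched vertices in the block after phase 3 is at most
\[
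g(k)=k+\delta(1-k^2/d^2).
\]
The function $g$ is concave, and it is increasing on $[0,3d]$.

We have $k\le k_0+N$, where $k_0\le d$ is the number of vertices matched in phase 1, and $N$ is the block's count in phase 2. The variable $N$ is independent of $k_0$, and has mean and variance $2d/5$. The event $N>2d$ contributes only $e^{-\Omega(d)}$. Hence
\[
\E g(k)\le\E g(k_0+N)+e^{-\Omega(d)}=\E g(k_0+2d/5)-\frac{2\delta}{5d}+e^{-\Omega(d)}.
\]
The average of $\E[k_0]$ over the blocks is at most $d/10-p$. Let $M$ be the expected number of vertices matched per block after phase 3. By Jensen's inequality and $0\le p\le\delta$,
\begin{align*}
M&\le g(d/2-p)-\frac{2\delta}{5d}+e^{-\Omega(d)}\\
&\le\frac d2-\frac\delta d\Big(\frac25-\frac14-3\delta\Big)+e^{-\Omega(d)}
=\frac d2-\frac3{1600d}+e^{-\Omega(d)}.
\end{align*}
In phase 4, each unmatched vertex is matched with probability at most $1/2$. Therefore
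\[
\frac{\E[\alg]}m\le\frac d2+\frac M2\le\frac{3d}4-\frac3{3200d}+e^{-\Omega(d)}.
\]
For large $d$, and then large $m$, this is strictly less than $\frac34\,\E[\opt]/m$.
\end{proof}

\end{document}
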